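\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\vvec}{\mathbf{v}}
\newcommand{\uvec}{\mathbf{u}}
\newcommand{\evec}{\mathbf{e}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nat}{\operatorname{native}}
\newcommand{\gue}{\operatorname{guest}}
\newcommand{\spn}{\operatorname{span}}

\title{Sublogarithmic Approximation for Clustering\\ via the Entropy Impurity Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of splitting $n$ non-negative integer vectors of dimension $k$ into $L$ groups of minimum total Entropy impurity. The best previous polynomial time guarantee for arbitrary inputs is a factor $O(\log^2\min\{k,L\})$.

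We give a deterministic polynomial time algorithm with ratio $O\big(\log\min\{k,L\}/\log\log\min\{k,L\}\big)$, and a randomized one with expected ratio $O\big(\sqrt{\log L/\log\log L}\big)$ in every dimension. Neither makes any assumption on the norms or the components of the vectors.

We then ask whether a constant ratio is possible. We show that a constant-factor approximation, even for vectors of equal norm, would solve bounded-occurrence Gap-3SAT with $N$ clauses in randomized time $2^{O(N/\log N)}$. The optimal ratio remains open.
\end{abstract}

\section{Introduction}
When data items are count vectors or probability distributions, a natural cost for a cluster is the number of bits needed to encode its contents with a single code. This cost is the Entropy impurity
\[
I_{Ent}(\uvec)=\sum_{i=1}^k u_i\log\frac{\|\uvec\|_1}{u_i}
\]
of the sum $\uvec$ of the vectors in the cluster. It is used for splitting nominal attributes in decision trees, for clustering words, and for quantizing channels. It is not induced by a metric, so the approximation algorithms for $k$-means and $k$-median do not apply to it.

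\medskip\noindent{\bf Problem Description.}
The input of the {\sc Partition with Minimum Weighted Impurity Problem} ({\sc PMWIP}) is a collection $V$ of $n$ non-zero vectors in $\mathbb{N}^k$, written in binary, and an integer $L\ge2$. A solution is a partition $(V_1,\dots,V_L)$ of $V$, and its cost is $\sum_{g=1}^L I_{Ent}(\sum_{\vvec\in V_g}\vvec)$. The main theorem of Cicalese and Laber \cite{CL18}, also published in \cite{CLM19}, is a polynomial time $O(\log^2\min\{k,L\})$-approximation.

\medskip\noindent{\bf Our Results and Techniques.}
Our main result (Theorem \ref{thm:main}) gives polynomial time algorithms with ratios
\[
O\left(\frac{\log\min\{k,L\}}{\log\log\min\{k,L\}}\right)\ \text{(deterministic)}
\qquad\text{and}\qquad
O\left(\sqrt{\frac{\log L}{\log\log L}}\right)\ \text{(randomized).}
\]
The algorithms have two steps. The first replaces each vector by a label with three parts: its majority component, the set of its other heavy components, and a few samples from its light components. Labels are cheap to encode given the optimal group, and vectors are cheap to encode given their labels. This is the only step that loses more than a constant factor.

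The second step clusters the labels. We describe a clustering by a \emph{plan}, which prescribes code lengths subject to a few Kraft-type inequalities but does not list the groups. An optimal plan can be found by dynamic programming. We prove that optimal partitions give cheap plans, and that every plan can be turned into a partition with no more than $L$ groups, at a constant loss in each direction.

The statement one would most like to have is a constant ratio. We neither prove it nor refute it under $P\neq NP$. We do prove a barrier (Theorem \ref{thm:barrier} and Corollary \ref{cor:barrier}): a constant ratio would give a $2^{O(N/\log N)}$-time algorithm for Gap-3SAT, and a ratio $O(\log^\beta k)$ with $\beta<1/2$ would give time $2^{N/(\log N)^{\Omega(1)}}$. Such bounds contradict Gap-ETH \cite{Din16}. However, two recent preprints \cite{OAI26,Cla26} announce $2^{o(N)}$-time algorithms for 3-SAT. We therefore assume no such hypothesis and state the result as an implication with an explicit running time. We have not compared that time with the bounds in those preprints.

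\medskip\noindent{\bf Related Work.}
Kurkoski and Yagi \cite{KY14} solve the case $k=2$ exactly. Cicalese and Laber \cite{CL21} prove APX-hardness, already for $0/1$ vectors with two non-zero components. Nguyen, Le and Nguyen \cite{NLN22} obtain a ratio $\log^2k$ under a condition on the input.

For vectors of equal norm, {\sc PMWIP} has the same optimal solutions as clustering under the Kullback-Leibler divergence ($MTC_{KL}$), and an approximation for $MTC_{KL}$ gives one of the same ratio for {\sc PMWIP} \cite{CL18}. Chaudhuri and McGregor \cite{CM08} give an $O(\log n)$-approximation for $MTC_{KL}$. Since $L\le n$, our ratios improve on what this yields for {\sc PMWIP}. Our algorithms give no guarantee for the $MTC_{KL}$ objective itself, whereas our barrier applies to it.

Several ideas below come from earlier work. Grouping vectors by their dominant component, collecting the misplaced ones in a special group, and distributing the groups by dynamic programming are the ideas of \cite{CL18}. Our structural theorem takes the place of their theorem on partitions with one mixed bucket. The entropy argument in Lemma \ref{lem:tails} is the one behind correlation rounding \cite{BRS11,RT12}. The reduction in Section \ref{sec:barrier} uses the masking of \cite{ISW03}, in the spirit of the zero-knowledge proofs of \cite{DFKNS92}. It also draws on the subsampling of partial assignments in \cite{CCK17}, which builds on \cite{Man17}, and on the use of subspaces as local views in \cite{KMS17}. Its analysis relies on the polynomial Freiman--Ruzsa theorem \cite{GGMT25}.

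\section{Preliminaries}
Logarithms are in base 2, and inside a ratio $\log\log x$ means $\max\{1,\log\log x\}$. We write $I$ for $I_{Ent}$, $H$ for Shannon entropy, $\evec_i$ for the $i$th unit vector, and $\OPT$ for the optimal cost. We assume $L\le n$, and we put $W=\sum_{\vvec\in V}\|\vvec\|_1$.

A \emph{subdistribution} is a non-negative vector whose components sum to at most 1. For a subdistribution $q$ on $[k]$ let $\CE(\uvec,q)=\sum_i u_i\log(1/q(i))$. Here and below $0\cdot\infty=0$. Gibbs' inequality states that
\begin{equation}\label{eq:gibbs}
I(\uvec)=\min_q\CE(\uvec,q),
\end{equation}
with the minimum attained at $q=\uvec/\|\uvec\|_1$. Hence splitting a group never increases the impurity, and it suffices to build partitions with at most $L$ groups. We also have
\begin{equation}\label{eq:basic}
I(\uvec)\ \ge\ \|\uvec\|_1\log\frac{\|\uvec\|_1}{\|\uvec\|_\infty}\ \ge\ \|\uvec\|_1-\|\uvec\|_\infty .
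\end{equation}
By integrality, either $\OPT=0$ or $\OPT\ge1$. The first case occurs exactly when every vector has a single non-zero component and at most $L$ components are used, which is easy to detect. So we assume $\OPT\ge1$.

For the analysis, fix an optimal partition $(V_1,\dots,V_L)$ with non-empty groups. Let $W_g=\sum_{\vvec\in V_g}\|\vvec\|_1$ and $q_g=\sum_{\vvec\in V_g}\vvec/W_g$. Let $i_g$ be a largest component of $q_g$ and let $\eta_g=1-q_g(i_g)$. For $\vvec\in V_g$ put $o_\vvec=\CE(\vvec,q_g)$. By (\ref{eq:gibbs}) and (\ref{eq:basic}),
\begin{equation}\label{eq:opt}
o_\vvec\ge I(\vvec),\qquad \sum_{\vvec}o_\vvec=\OPT,\qquad \sum_g\eta_gW_g\le\OPT .
\end{equation}

\section{Replacing vectors by short labels}\label{sec:labels}
Fix integers $t\ge2$ and $j\ge0$. For each $\vvec\in V$ we define the following.
\begin{itemize}
\item The \emph{root} $\rho(\vvec)$ is the index $i$ with $v_i>\|\vvec\|_1/2$, if there is one, and a special symbol $\star$ otherwise. Let $a_\vvec=\|\vvec\|_1$ and $b_\vvec=a_\vvec-v_{\rho(\vvec)}$, where $v_\star=0$.
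\item The \emph{head} is $K_\vvec=\{i\ne\rho(\vvec): v_i>0,\ v_i\ge b_\vvec/t\}$. It has at most $t$ elements.
\item The \emph{tail} $\bar\vvec$ is $\vvec$ with the root and head components set to zero. Let $c_\vvec=\|\bar\vvec\|_1$.
\item The \emph{sample} $\tau_\vvec\in[k]^j$ consists of $j$ independent draws from $\bar\vvec/c_\vvec$. It is an arbitrary fixed sequence if $c_\vvec=0$.
\end{itemize}
No randomness is used when $j=0$. From (\ref{eq:basic}), and because tail components are smaller than $a_\vvec/t$, we get
\begin{equation}\label{eq:bc}
c_\vvec\le b_\vvec\le I(\vvec)\le o_\vvec,\qquad c_\vvec\log t\le I(\vvec).
\end{equation}

The \emph{labels} of $\vvec$ are
\[
x_0(\vvec)=\rho(\vvec),\qquad x_1(\vvec)=(\rho(\vvec),K_\vvec),\qquad x_2(\vvec)=(\rho(\vvec),K_\vvec,\tau_\vvec).
\]
The labels that occur, together with all elements of $[k]\cup\{\star\}$, form a forest $\mathcal F$ under the prefix order. It has $\nu\le2n+k+1$ nodes. By \emph{leaves} we mean its nodes of depth two.

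We attach a subdistribution $r_x$ on $[k]$ to each node $x$. For roots, $r_i=\evec_i$ and $r_\star=0$. For $x=(\rho,K)$, $r_x$ equals $1/t$ on $K$ and 0 elsewhere. For a leaf $x$, $r_x$ is the normalized sum of the tails of the vectors with $x_2(\vvec)=x$, or 0 if this sum vanishes. The cost of encoding the tails given the labels is
\[
D=\sum_{\vvec\in V}\CE(\bar\vvec,r_{x_2(\vvec)}).
\]

\begin{lemma}\label{lem:tails}
We have $D\le\dfrac{\log k}{\log t}\,\OPT$ and $\E[D]\le\left(1+\dfrac{\log L}{(j+1)\log t}\right)\OPT$.
\end{lemma}
\begin{proof}
Let $C=\sum_\vvec c_\vvec$. By (\ref{eq:bc}), $C\le\OPT/\log t$, and we may assume $C>0$. By (\ref{eq:gibbs}), replacing the $r_x$ at the leaves by any other subdistributions cannot decrease $D$. The uniform distribution gives the first bound.

For the second, choose $\vvec$ with probability $c_\vvec/C$, let $G$ be the index of its optimal group, and draw $X_1,\dots,X_{j+1}$ independently from $\bar\vvec/c_\vvec$. At a leaf with sample $\tau$, use the law of $X_{j+1}$ given $(X_1,\dots,X_j)=\tau$. This shows that $\E[D]\le C\cdot H(X_{j+1}\mid X_1,\dots,X_j)$.

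The $X_l$ are exchangeable, so $H(X_{l+1}\mid X_1,\dots,X_l)$ is non-increasing in $l$. Therefore
\[
(j+1)H(X_{j+1}\mid X_1,\dots,X_j)\le H(X_1,\dots,X_{j+1})\le\log L+(j+1)H(X_1\mid G).
\]
Finally, $C\cdot H(X_1\mid G)\le\sum_g\sum_{\vvec\in V_g}\CE(\bar\vvec,q_g)\le\OPT$.
\end{proof}

The next lemma says that the labels are cheap to encode given the optimal group.

\begin{lemma}\label{lem:codes}
There are subdistributions $\pi_1,\dots,\pi_L$ on the nodes of $\mathcal F$ with the following property. For $\vvec\in V_g$ let $\ell_d(\vvec)=\log(1/\pi_g(x_d(\vvec)))$, and let
$\Gamma=\sum_\vvec\big(b_\vvec\ell_1(\vvec)+c_\vvec\ell_2(\vvec)\big)$. Then
\[
a_\vvec\ell_0(\vvec)\le3a_\vvec+2o_\vvec\quad\text{for every }\vvec,\qquad\text{and}\qquad \E[\Gamma]=O(t+j)\,\OPT.
\]
\end{lemma}
\begin{proof}
Set $\pi_g(\star)=1/6$, $\pi_g(i)=q_g(i)/6$, and
\[
\pi_g(\rho,K)=\frac{\pi_g(\rho)}{t+1}\prod_{i\in K}q_g(i),\qquad
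\pi_g(\rho,K,\tau)=\pi_g(\rho,K)\prod_{l=1}^jq_g(\tau_l).
\]
The products over the sets $K$ of any fixed size sum to at most 1. So each of the three depths has total mass at most $1/3$.

The bound on $\ell_0$ is immediate when $\rho(\vvec)=\star$, and otherwise follows from $a_\vvec<2v_{\rho(\vvec)}$. In the same way $b_\vvec\ell_0(\vvec)\le3b_\vvec+2o_\vvec$. Since $b_\vvec\le tv_i$ for $i\in K_\vvec$, we have $b_\vvec\sum_{i\in K_\vvec}\log(1/q_g(i))\le t\,o_\vvec$. With (\ref{eq:bc}) this gives $b_\vvec\ell_1(\vvec)=O(t)\,o_\vvec$. Lastly,
$\E[c_\vvec\ell_2(\vvec)]\le b_\vvec\ell_1(\vvec)+j\,\CE(\bar\vvec,q_g)=O(t+j)\,o_\vvec$.
\end{proof}

\section{A sublogarithmic approximation for {\sc PMWIP} with $I_{Ent}$}
In this section the labels are fixed. We show how to cluster them with only a constant loss.

\subsection{Our Tools}
Let $\mu_{\max}$ be the least power of two with $2^{\mu_{\max}}\ge W$. The \emph{levels} are the elements of $\mathcal M=\{1,2,4,\dots,\mu_{\max}\}$. Note that $\mathcal M$ has only $2\mu_{\max}=O(\log W)$ subsets. For $\mu\in\Lambda\subseteq\mathcal M$, let $\rk(\mu)\ge1$ be the position of $\mu$ in the increasing order of $\Lambda$. Then $\rk(\mu)\le\mu$.

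Informally, a group of type $(i,\mu)$ uses a code that gives probability $1-2^{-\mu}$ to component $i$. A vector is either a \emph{native} of a group whose type matches its root, or a \emph{guest} of one of $z$ designated host groups. Formally, a \emph{plan} consists of the following data.
\begin{enumerate}
\item For each $i\in[k]$, a set $\Lambda_i\subseteq\mathcal M$ and a number $s_i\ge0$ of spare groups, with $s_i=0$ if $\Lambda_i=\emptyset$.
\item A level $\lambda$ and an integer $z\ge1$ that satisfy one of two conditions:
\begin{itemize}
\item[(A)] $\lambda=1$ and $z+\sum_i(|\Lambda_i|+s_i)\le L$;
\item[(B)] $z=1$, $\lambda\in\Lambda_i$ for some $i$, and $\sum_i(|\Lambda_i|+s_i)\le L$.
\end{itemize}
\item Weights $P(x),Q(x)\in\{1/\nu,2/\nu,\dots,1\}$ for each node $x$. The total of $Q$ over $\mathcal F$ is at most $2z$. For each $i\in[k]$, the total of $P$ over the tree with root $i$ is at most $2(s_i+1)$.
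\end{enumerate}
Write $\len(p)=\lceil\log(1/p)\rceil$ and $x_d=x_d(\vvec)$. Define
\begin{align*}
\nat(\vvec)&=\min_{\mu\in\Lambda_{\rho(\vvec)}}\big(a_\vvec2^{-\mu}+b_\vvec\mu\big)+b_\vvec\len(P(x_1))+c_\vvec\len(P(x_2)),\\
\gue(\vvec)&=a_\vvec\big(\lambda+\len(Q(x_0))\big)+b_\vvec\len(Q(x_1))+c_\vvec\len(Q(x_2)).
\end{align*}
We put $\nat(\vvec)=\infty$ if $\rho(\vvec)=\star$ or $\Lambda_{\rho(\vvec)}=\emptyset$. The \emph{cost} of the plan is $\sum_\vvec\min\{\nat(\vvec),\gue(\vvec)\}$.

Our first tool is a structural theorem, proved in Section \ref{sec:structure}.

\begin{theorem}\label{thm:structure}
There is a plan of cost $O(\OPT+\Gamma)$.
\end{theorem}

Our second tool turns plans into partitions. It uses a simple packing lemma.

\begin{lemma}\label{lem:split}
Take some of the trees of $\mathcal F$, with node weights $\omega(x)\in(0,1]$ of total at most $M$, and an integer $z\ge1$. In polynomial time we can split their leaves into $z$ possibly empty classes so that each class, together with all its ancestors, has weight at most $M/z+3$.
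\end{lemma}
\begin{proof}
List the nodes in preorder. Put a node in part $\lfloor z\sigma/M\rfloor$, where $\sigma<M$ is the total weight of the nodes before it. Each part is an interval of the list and has weight at most $M/z+1$. If an ancestor of a node of the part lies outside the part, then it is an ancestor of the first node of the part. There are at most two such nodes. The classes are the sets of leaves of the parts.
\end{proof}

If a class and its ancestors have weight at most $M'$, then $\frac1{M'}\sum_x\omega(x)r_x$, summed over these nodes, is a subdistribution. We call it the \emph{mixture} of the class.

\begin{lemma}\label{lem:round}
From a plan of cost $\Pi$ we can build, in polynomial time, a partition with at most $L$ groups and impurity at most $5\Pi+\OPT\log t+D$.
\end{lemma}
\begin{proof}
For $i\in[k]$ and $\mu\in\Lambda_i$, open
\[
1+\lfloor s_i2^{-\rk(\mu)}\rfloor\ \ge\ (s_i+1)2^{-\rk(\mu)}
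\]
groups of type $(i,\mu)$. This uses at most $|\Lambda_i|+s_i$ groups for each $i$. For each type $(i,\mu)$ separately, split the leaves of tree $i$ among its groups by Lemma \ref{lem:split} with $\omega=P$. Each class has weight at most $2^{\rk(\mu)+1}+3\le2^{\mu+2}$. Let $r$ denote its mixture, with $M'=2^{\mu+2}$.

In case (A), open $z$ further groups as hosts. In case (B), the single host is a group of some type $(i,\lambda)$. Split all the leaves of $\mathcal F$ among the hosts by Lemma \ref{lem:split} with $\omega=Q$. Let $r'$ denote the mixture of a host, with $M'=5$, and let $r'=0$ for the other groups.

If $\nat(\vvec)\le\gue(\vvec)$, let $\mu$ attain the minimum in $\nat(\vvec)$, and put $\vvec$ in the group of type $(\rho(\vvec),\mu)$ that holds its leaf. Otherwise put $\vvec$ in the host that holds its leaf.

We bound the impurity using (\ref{eq:gibbs}). For a group of type $(i,\mu)$ we use the subdistribution
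\[
q=(1-2^{-\mu})\evec_i+2^{-\mu-1}(r+r').
\]
For a host in case (A) we use $q=2^{-\lambda-1}r'$.

Consider a native $\vvec$. Its root contributes at most $2a_\vvec2^{-\mu}$ to $\CE(\vvec,q)$. A head component has probability at least $2^{-2\mu-3}P(x_1)/t$. A tail component $i'$ has probability at least $2^{-2\mu-3}P(x_2)r_{x_2}(i')$. As $2\mu+3\le5\mu$,
\[
\CE(\vvec,q)\le5\nat(\vvec)+b_\vvec\log t+\CE(\bar\vvec,r_{x_2}).
\]
For a guest, $q\ge2^{-\lambda-4}Q(x_d)r_{x_d}$ componentwise for $d=0,1,2$. As $\lambda+4\le5\lambda$, the same bound holds with $\gue(\vvec)$ in place of $\nat(\vvec)$. Sum over $\vvec$ and use $\sum_\vvec b_\vvec\le\OPT$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}\label{sec:structure}
For $\eta\in[0,1]$, let $\lev(\eta)$ be the least level $\mu$ with $2^{-\mu}\le\eta$, or $\mu_{\max}$ if there is none. Then
\begin{equation}\label{eq:lev}
2^{-\lev(\eta)}\le\eta+1/W,\qquad \lev(\eta)\le1+2\log(1/\eta).
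\end{equation}
Number the optimal groups so that $W_1\le\dots\le W_L$. Let $S=\sum_g\eta_g$, so that $0<S<L$. The quantity $S$ measures the room that the optimal codes leave for guests. We move this room to the lightest groups.

\medskip\noindent{\bf Case A: $S\ge1$.} Let $z=\lfloor S\rfloor$ and $\lambda=1$, and call the groups $1,\dots,z$ \emph{dissolved}. The numbers $\eta_g$ lie in $[0,1]$ and sum to at least $z$. Hence
\begin{equation}\label{eq:dissolved}
W_1+\dots+W_z\le\sum_g\eta_gW_g\le\OPT .
\end{equation}
Every other group is \emph{kept} and receives the level $\mu_g=\lev(\eta_g)$.

\medskip\noindent{\bf Case B: $S<1$.} Let $z=1$ and $\lambda=\lev(S)$. All groups are kept. Let $\mu_1=\lambda$ and $\mu_g=\lev(\eta_g)$ for $g>1$. Note that $SW_1\le\sum_g\eta_gW_g\le\OPT$ and that $S\ge\eta_g$ for all $g$.

\medskip
In both cases, (\ref{eq:opt}) and (\ref{eq:lev}) give
\begin{equation}\label{eq:kept}
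\sum_{g\text{ kept}}W_g2^{-\mu_g}\le2\,\OPT+1\le3\,\OPT,\qquad
\max\{\mu_g,\lambda\}\le1+2\log\frac1{\eta_g}\ \text{ for kept }g.
\end{equation}

Let $\Lambda_i$ be the set of levels of the kept groups with $i_g=i$, and let $|\Lambda_i|+s_i$ be the number of these groups. Then condition (A) or (B) holds, according to the case. Put $\eta'_g=1$ for dissolved groups and $\eta'_g=\eta_g$ for kept groups. Define
\[
\tilde Q(x)=\frac13\sum_g\eta'_g\,\pi_g(x),\qquad
\tilde P(x)=\sum_{g\text{ kept},\ i_g=i}2^{-\rk(\mu_g)}\pi_g(x)\quad\text{for $x$ in tree $i\in[k]$},
\]
and $\tilde P=0$ on the tree of $\star$. Since $\sum_g\eta'_g\le3z$, the total of $\tilde Q$ is at most $z$. At most $s_i+1$ kept groups with $i_g=i$ share a level, so the total of $\tilde P$ on tree $i$ is at most $s_i+1$.

Obtain $P$ and $Q$ by truncating at 1 and rounding up to positive multiples of $1/\nu$. This adds at most 1 to each total, so we have a plan. For $\vvec\in V_g$ it satisfies
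\[
\len(Q(x_d))\le3+\log(1/\eta'_g)+\ell_d(\vvec).
\]
If $g$ is kept and $\rho(\vvec)=i_g$, it also satisfies $\len(P(x_d))\le1+\mu_g+\ell_d(\vvec)$.

Write $\Gamma_\vvec=b_\vvec\ell_1(\vvec)+c_\vvec\ell_2(\vvec)$. There are three kinds of vectors $\vvec\in V_g$.

\smallskip\noindent(i) \emph{$g$ is kept and $\rho(\vvec)=i_g$.} Every component other than $i_g$ has probability at most $\eta_g$ under $q_g$. So $b_\vvec\log(1/\eta_g)\le o_\vvec$, and (\ref{eq:bc}) and (\ref{eq:kept}) give $b_\vvec\mu_g\le3o_\vvec$. Hence
$\nat(\vvec)\le a_\vvec2^{-\mu_g}+O(o_\vvec)+\Gamma_\vvec$.

\smallskip\noindent(ii) \emph{$g$ is kept and $\rho(\vvec)\ne i_g$.} At least half of the mass of $\vvec$ lies outside component $i_g$, so $a_\vvec\log(1/\eta_g)\le2o_\vvec$. We also have $a_\vvec\le2o_\vvec$. This follows from (\ref{eq:bc}) if $\rho(\vvec)=\star$, and from $q_g(\rho(\vvec))\le1/2$ otherwise. By (\ref{eq:kept}) and Lemma \ref{lem:codes}, $\gue(\vvec)\le O(o_\vvec)+\Gamma_\vvec$.

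\smallskip\noindent(iii) \emph{$g$ is dissolved.} Here $\lambda=\eta'_g=1$, so Lemma \ref{lem:codes} gives $\gue(\vvec)\le O(a_\vvec+o_\vvec)+\Gamma_\vvec$.

\smallskip
Summing these bounds with (\ref{eq:opt}), (\ref{eq:dissolved}) and (\ref{eq:kept}) proves the theorem. \qed

\subsection{The approximation algorithm}
\begin{lemma}\label{lem:dp}
A plan of minimum cost can be found in polynomial time.
\end{lemma}
\begin{proof}
Enumerate $\lambda$, $z\le L$ and the choice between (A) and (B). The cost of $\vvec$ now depends only on $\Lambda_{\rho(\vvec)}$ and on the values of $P$ and $Q$ at its three labels. All costs are rationals with polynomially many bits.

For each node $x$ we compute a table. Its entries are indexed by the set of levels of the root, by the values of $P$ and $Q$ at $x$ and its ancestors, and by the totals of $P$ and $Q$ over the subtree of $x$. An entry stores the least cost of the vectors whose leaf is in that subtree. There are $O(\log W)$ sets of levels, $\nu$ choices for each value and at most $\nu^2$ choices for each total. So the table has polynomial size. At a leaf it is filled in directly. At another node we merge the children one at a time, trying all ways to divide the two totals.

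Finally we merge the trees one at a time, trying each feasible $s_i\le L$. The state records the number of groups used, the total of $Q$, and whether $\lambda$ belongs to one of the sets $\Lambda_i$ chosen so far. These data suffice to enforce the remaining constraints.
\end{proof}

The algorithm computes the labels, finds a plan of minimum cost by Lemma \ref{lem:dp}, and applies Lemma \ref{lem:round} to it.

\begin{theorem}\label{thm:main}
{\sc PMWIP} with the Entropy impurity admits
\begin{itemize}
\item[(i)] a deterministic polynomial time $O\big(\log\min\{k,L\}/\log\log\min\{k,L\}\big)$-approximation;
\item[(ii)] a randomized polynomial time algorithm with expected ratio $O\big(\sqrt{\log L/\log\log L}\big)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:structure} and Lemmas \ref{lem:codes}, \ref{lem:round} and \ref{lem:dp}, the expected impurity of the output is
\begin{equation}\label{eq:final}
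O(t+j)\,\OPT+\E[D].
\end{equation}
For (i), take $j=0$ and $t=\max\{2,\lceil\sqrt{\log\min\{k,L\}}\,\rceil\}$. The algorithm is deterministic, and the two bounds of Lemma \ref{lem:tails} give $D\le(1+\log\min\{k,L\}/\log t)\,\OPT$.

For (ii), take $t=\max\{2,\lceil(\log L)^{1/4}\rceil\}$ and $j=\lceil\sqrt{\log L/\log t}\,\rceil$. The second bound of Lemma \ref{lem:tails} gives $\E[D]\le(1+j)\,\OPT$.
\end{proof}

\begin{remark}
If all vectors are $0/1$ vectors with at most $t$ ones, every tail is zero, and (\ref{eq:final}) with $j=0$ gives ratio $O(t)$. In particular, the class of instances proved APX-hard in \cite{CL21} has a constant-factor approximation.
\end{remark}

\section{A barrier to constant approximation for the Entropy impurity measure}\label{sec:barrier}
The notation of this section is independent of that of Sections 3 and 4. Fix constants $\varepsilon_0>0$ and $\Delta$. An instance of Gap-3SAT is a formula $\varphi$ with $N$ clauses, each on three distinct variables, in which every variable occurs at most $\Delta$ times. It is a {\sc yes} instance if it is satisfiable, and a {\sc no} instance if every assignment falsifies at least $\varepsilon_0N$ clauses. Implicit constants may depend on $\varepsilon_0$ and $\Delta$, and $N$ is assumed large.

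\begin{theorem}\label{thm:barrier}
There is a constant $c>0$ such that, for every integer $\kappa$ with $2\le\kappa\le c\log N$, there is a randomized reduction with the following properties. It runs in time $2^{O(\kappa N/\log N)}$. It either rejects $\varphi$, or outputs a number $\theta>0$ and an instance of {\sc PMWIP} of dimension $k=N^{O(\kappa)}$ whose vectors all have the same $\ell_1$ norm. With probability $1-o(1)$:
\begin{itemize}
\item[(i)] on a {\sc yes} instance it does not reject, and $\OPT\le\theta$;
\item[(ii)] on a {\sc no} instance it rejects, or $\OPT\ge c\kappa\theta$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:barrier}
Let $0\le\beta<1/2$. Suppose that {\sc PMWIP} with $I_{Ent}$ on vectors of equal norm, or $MTC_{KL}$, has a polynomial time $O(\log^\beta k)$-approximation. Then Gap-3SAT can be solved in randomized time $2^{O(N/\log^{\delta}N)}$, where $\delta=(1-2\beta)/(1-\beta)$. For a constant ratio the time is $2^{O(N/\log N)}$.
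\end{corollary}
\begin{proof}
On the instances of Theorem \ref{thm:barrier} the ratio is $O((\kappa\log N)^\beta)$. This is less than $c\kappa/2$ when $\kappa$ is a large constant multiple of $(\log N)^{\beta/(1-\beta)}$.
\end{proof}

The vectors of the instance will correspond to $\kappa$-dimensional subspaces of $\F^B$. A satisfying assignment gives a subspace of dimension $O(\log N)$, and all the $\kappa$-dimensional subspaces inside it form a cheap group. For a {\sc no} instance we show that no small set of points contains that many of the subspaces.

\subsection{Our Tools}
The proofs of the next two lemmas are in the appendix. The first lets us compute local views of a random satisfying assignment without knowing one.

\begin{lemma}\label{lem:mask}
In polynomial time, $\varphi$ can be transformed into a formula $\Psi$ with $\Theta(N)$ variables and clauses, each clause having at most three variables. For each variable $x$ of $\varphi$ we also obtain a set $R_x$ of $O(1)$ variables of $\Psi$. Every variable of $\Psi$ is in $O(1)$ clauses and $O(1)$ sets $R_x$. Call a set $X$ of variables of $\Psi$ \emph{safe} if $|X\cap R_x|\le200$ for all $x$.
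\begin{itemize}
\item[(i)] If $\varphi$ is a {\sc no} instance, every assignment falsifies at least $\varepsilon_0N$ clauses of $\Psi$.
\item[(ii)] For a safe $X$ we can compute, in time $2^{O(|X|)}\mathrm{poly}(N)$, a distribution $\mathcal D_X$ on the assignments of $X$ whose non-zero probabilities are at least $2^{-O(|X|)}$. If $\varphi$ is satisfiable, some distribution $\mathcal D$ on the satisfying assignments of $\Psi$ has marginal $\mathcal D_X$ on every safe $X$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:count}
Let $0<\varepsilon<1$, and let $A\subseteq\F^B$ satisfy $|A|\le2^h$. Suppose that $|A\cap F|\le2^{(1-\varepsilon)\dim F+\rho_0}$ for every affine subspace $F$. Then at most $2^{(133h+\kappa\rho_0)/\varepsilon}$ tuples $(w_1,\dots,w_\kappa)$ have their linear span contained in $A$.
\end{lemma}

\subsection{Valid vectors}
Let $m=\lfloor(\log N)/100\rfloor$, and take $c$ small enough that $\kappa\le m/4$. Partition the variables of $\Psi$ into $b=\Theta(N/m)$ \emph{rows} of at most $m$ variables, so that no row contains two variables of one clause or of one set $R_x$. To do so, color the bounded-degree conflict graph greedily and cut each color class into rows.

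A \emph{padded assignment} $\xi$ has a vector $\xi_i\in\F^{2m}$ for each row $i$. Its first $m$ coordinates hold the values of the variables of the row, and its last $m$ coordinates form the \emph{pad}. When $\varphi$ is satisfiable, we extend $\mathcal D$ to padded assignments using zeros in unused positions and independent uniform pads.

Let $\varepsilon>0$ be the constant fixed in the proof of Lemma \ref{lem:evasive} below, and put
\[
\rho_0=\lceil5\varepsilon^{-1}\log N\rceil,\qquad r=\lceil4\rho_0/\varepsilon\rceil,\qquad B=2b+r .
\]
For each row $i$ and each $l\in\{1,2\}$, choose independently a uniformly random linear map
\[
z_i^l=(a_i^l,y_i^l):\F^B\to\F^{2m}\times\F .
\]
Let $z_i^3=z_i^1+z_i^2$. Define
\[
U_\xi=\{w: y_i^l(w)=\langle a_i^l(w),\xi_i\rangle\text{ for all $i$ and }l\in\{1,2\}\}.
\]
This is a subspace of dimension at least $r$. A vector $w$ is \emph{valid} if it passes two tests.
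\begin{itemize}
\item[(V1)] $z_i^l(w)\ne(\mathbf 0,1)$ for all $i$ and all $l\in\{1,2,3\}$.
\item[(V2)] There is no clause, with its variables at positions $p_s$ of rows $i_s$, such that $a^1_{i_s}(w)=\evec_{p_s}$ for all $s$ and the values $y^1_{i_s}(w)$ falsify the clause.
\end{itemize}
If $\xi$ satisfies $\Psi$, then all vectors of $U_\xi$ are valid.

\begin{lemma}\label{lem:evasive}
Let $\varphi$ be a {\sc no} instance. With probability $1-o(1)$, every affine subspace of dimension $\rho\in[\rho_0,\log^3N]$ contains at most $2^{(1-\varepsilon)\rho}$ valid vectors.
\end{lemma}
\begin{proof}
Let $Z=(z_i^1,z_i^2)_{i\in[b]}$. A linear functional $\phi$ on the codomain of $Z$ is \emph{local} if it depends on at most three rows. There are at most $N^4$ local functionals. Let $\eta=2^{-12m-6}$. Given a non-empty $A\subseteq\F^B$, call $\phi$ \emph{biased} if $|\E_{w\in A}(-1)^{\phi(Z(w))}|\ge\eta$.

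\medskip\noindent\emph{Claim 1.} There is a constant $\gamma>0$ such that, whenever $A$ consists of valid vectors, the biased local functionals span a space of dimension at least $(2+\gamma)b$.

\smallskip
For a set $T$ of at most three rows, let $Z_T$ be the part of $Z$ in those rows. It has $d\le12m+6$ coordinates. Let $\Phi_T$ be the span of the biased functionals of $Z_T$. We first show that
\begin{equation}\label{eq:coset}
\text{some coset of $\Phi_T^\perp$ is contained in $Z_T(A)$.}
\end{equation}
Let $w$ be uniform in $A$ and expand $\Pr[Z_T(w)=\zeta]$ by Fourier inversion. The functionals in $\Phi_T$ contribute $2^{-d}|\Phi_T|\Pr[Z_T(w)\in\zeta+\Phi_T^\perp]$, which is at least $2^{-d}$ on the most likely coset. The other functionals contribute less than $\eta\le2^{-d}$ in absolute value. This proves (\ref{eq:coset}).

Now fix a row $i$. Let $\mathcal K$ be any coset of $\Phi_i^\perp$ whose points all pass (V1). One exists by (\ref{eq:coset}). For $l=1,2,3$, the image of $\mathcal K$ under $z^l$ is an affine subspace that misses $(\mathbf 0,1)$. So there is a non-zero functional $\psi_l$ such that $\psi_l(z^l)$ is a constant $c_l$ on $\mathcal K$ and $\psi_l(\mathbf 0,1)=c_l+1$. The three functionals $\psi_l(z^l)$ belong to $\Phi_i$, and hence $\dim\Phi_i\ge2$.

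If $\dim\Phi_i=2$, then $\psi_3(z^1+z^2)=\psi_1(z^1)+\psi_2(z^2)$. This forces $\psi_1=\psi_2=\psi_3$, and so $c_1=c_2=c_3$. As $c_1+c_2=c_3$, all three constants vanish. Thus $\psi_l(a,y)=y+\langle a,\xi_i\rangle$ for some $\xi_i$, and
\[
\mathcal K=\Phi_i^\perp=\{y^l=\langle a^l,\xi_i\rangle,\ l=1,2\}.
\]
Choosing $\xi_i$ arbitrarily in the remaining rows, we obtain an assignment of $\Psi$.

Consider a clause falsified by this assignment, with set of rows $T$. We claim that $\dim\Phi_T\ge2|T|+1$. Otherwise $\Phi_T=\bigoplus_{i\in T}\Phi_i$, with all summands of dimension 2. By the previous paragraph, the coset in (\ref{eq:coset}) is then $\prod_{i\in T}\Phi_i^\perp$. But this set contains a point that fails (V2).

At least $\varepsilon_0N$ clauses are falsified, and each row meets $O(m)$ clauses. So we can select $\gamma b$ falsified clauses with pairwise disjoint sets of rows, for a constant $\gamma>0$. Adding up the dimensions over these sets and the remaining rows proves Claim 1.

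\medskip
Fix $\varepsilon>0$ with $(1-2\varepsilon)(2+\gamma)\ge2+\gamma/2$, and let $u=\lceil(2+\gamma)b\rceil$.

\medskip\noindent\emph{Claim 2.} With probability $1-o(1)$, there is no set $A$ of size at least $2^{(1-\varepsilon)\rho}$, inside an affine subspace of dimension $\rho\in[\rho_0,\log^3N]$, that has $u$ linearly independent biased local functionals.

\smallskip
Translation does not affect biases, so we may assume that $A$ lies in a linear subspace $F$ of dimension $\rho$. By Parseval's identity, at most $16\eta^{-2}2^{\varepsilon\rho}\le N2^{\varepsilon\rho}$ functionals on $F$ have bias at least $\eta/4$ on $A$. By Hoeffding's inequality, some multiset of $J=O(\rho\eta^{-2})=o(b)$ points of $A$ approximates the biases of all functionals on $F$ within $\eta/4$. Let $\Sigma$ be the set of functionals with bias at least $\eta/2$ on this multiset. Then $\Sigma$ contains every functional with bias at least $\eta$ on $A$, and $|\Sigma|\le N2^{\varepsilon\rho}$.

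There are at most $2^{\rho(B+J)}$ pairs $(F,\Sigma)$ of this form, and they do not depend on $Z$. If $\phi_1,\dots,\phi_u$ are linearly independent, then the restrictions of the $\phi_s\circ Z$ to $F$ are independent uniform functionals on $F$. So the probability of failure for a given $\rho$ is at most
\[
2^{\rho(B+J)}\big(N^4\cdot N2^{\varepsilon\rho}\cdot2^{-\rho}\big)^u\le2^{\rho(B+J-(1-2\varepsilon)u)}=2^{-\Omega(\rho b)},
\]
because $N^5\le2^{\varepsilon\rho}$ and $B+J=(2+o(1))b$. Summing over $\rho$ proves Claim 2. The two claims imply the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:barrier}}
\noindent{\bf The instance.}
Let $e=(w_1,\dots,w_\kappa)$ be a linearly independent tuple in $\F^B$. It \emph{exposes} row $i$ if the pad parts of the $2\kappa$ vectors $a_i^l(w_s)$, with $l\in\{1,2\}$ and $s\in[\kappa]$, are linearly dependent. Call $e$ \emph{admissible} if its span consists of valid vectors, it exposes at most $N^{0.999}$ rows, and the variables of the exposed rows form a safe set $X$.

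The condition $e\subseteq U_\xi$ consists of $2\kappa$ equations for each row. For admissible $e$, let $p(e)$ be the product of the following two quantities:
\begin{itemize}
\item $2^{-2\kappa}$ raised to the number of unexposed rows;
\item the probability that the equations of the exposed rows hold under $\mathcal D_X$ and uniform pads.
\end{itemize}
We can compute $p(e)$ in time $2^{O(mN^{0.999})}$, and it is either 0 or at least $2^{-O(N)}$. In an unexposed row the pad makes the $2\kappa$ equations hold with probability $2^{-2\kappa}$, independently of everything else. So if $\varphi$ is satisfiable, then $p(e)=\Pr_{\xi\sim\mathcal D}[e\subseteq U_\xi]$.

The reduction rejects if $\sum_ep(e)<2^{\kappa r}/2$. Otherwise it picks the power of two $p_0$ for which $E=\{e:p_0<p(e)\le2p_0\}$ has the largest total $p$-value, and it sets $L=\lceil\kappa B/p_0\rceil$. There are $O(N)$ non-empty classes, $\kappa B=O(N)$, and $\kappa r/2\ge20\log N$. Hence
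\begin{equation}\label{eq:size}
|E|\,p_0=\Omega(2^{\kappa r}/N),\qquad |E|>2L\cdot2^{\kappa r/2}.
\end{equation}

Let $h$ be the largest even integer with $h\le\varepsilon\kappa r/532$, so that $h=\Theta(\kappa\log N)$. Let $k=2^h$. Choose a uniformly random function $f:\F^B\times[B]\to[k]$. For each $e\in E$ the instance contains the vector
\[
\vvec_e=\sum_{w\in\spn(e)}\ \sum_{\sigma\in[B]}\evec_{f(w,\sigma)} .
\]
All these vectors have norm $M=2^\kappa B$. We set $\theta=C_0M|E|\log N$ for a large constant $C_0$. Since $\kappa B=O(\kappa N/\log N)$, the running time is as claimed.

\medskip\noindent{\bf The {\sc yes} case.}
Fix $\xi$ in the support of $\mathcal D$ and an independent tuple $e$. Over the random maps, the vectors $a_i^l(w_s)$ are independent and uniform. Given them, $e\subseteq U_\xi$ has probability $2^{-2b\kappa}$.

Rows are exposed independently, each with probability at most $2^{2\kappa-m}=O(N^{-1/200})$. So the probability that more than $N^{0.999}$ rows are exposed is $o(1)$. So is the probability that some $R_x$ meets 201 exposed rows. Therefore the expected number of independent, inadmissible tuples in $U_\xi$ is $2^{B\kappa}2^{-2b\kappa}\cdot o(1)=o(2^{\kappa r})$.

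On the other hand, $U_\xi$ always contains at least $(1-o(1))2^{\kappa r}$ independent tuples. Average over $\xi$ and apply Markov's inequality. With probability $1-o(1)$ we get $\sum_ep(e)\ge2^{\kappa r}/2$, and the reduction does not reject.

Next, count the $(\kappa+1)$-tuples in $U_\xi$ one vector at a time, according to whether the new vector lies in the span of the earlier ones. Over the random maps,
\[
\E|U_\xi|^{\kappa+1}\le\prod_{s=0}^{\kappa}(2^r+2^s)\le2\cdot2^{r(\kappa+1)}.
\]
So with probability $1-o(1)$ the maps also satisfy $\E_{\xi\sim\mathcal D}|U_\xi|^{\kappa+1}\le N2^{r(\kappa+1)}$. Fix such maps.

Draw $\xi^1,\xi^2,\dots$ independently from $\mathcal D$. Put $e\in E$ in group $g(e)$, the first index $g$ with $e\subseteq U_{\xi^g}$. The probability that some $g(e)$ exceeds $L$ is at most $2^{\kappa B}\exp(-Lp_0)=o(1)$. The assignment $\xi^{g(e)}$ has the law of $\mathcal D$ conditioned on $e\subseteq U_\xi$. By (\ref{eq:size}),
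\[
\E\Big[\frac1{|E|}\sum_{e\in E}|U_{\xi^{g(e)}}|\Big]\le\frac{\E_\xi|U_\xi|^{\kappa+1}}{|E|\,p_0}=O(N^22^r).
\]
Thus some outcome uses at most $L$ groups and makes this average $O(N^22^r)$. The vectors of group $g$ are supported on at most $B|U_{\xi^g}|$ components. By concavity of the logarithm, the impurity is at most $M|E|(r+O(\log N))\le\theta$.

\medskip\noindent{\bf The {\sc no} case.}
For $T\subseteq[k]$, let $A_T$ be the set of vectors $w$ such that $f(w,\sigma)\in T$ for at least $B/2$ values of $\sigma$. The probability that $|A_T|\ge\sqrt k$ for some $T$ with $|T|\le\sqrt k$ is at most
\[
\big(k\cdot2^B\cdot2^Bk^{-B/4}\big)^{\sqrt k}=o(1).
\]
Assume that this does not happen, that the conclusion of Lemma \ref{lem:evasive} holds, and that the reduction does not reject. We show that $\OPT\ge M|E|h/32$, which is $\Omega(\kappa\theta)$.

Suppose that a partition has smaller impurity. For each group $g$, let $T_g$ be the set of components that have probability at least $k^{-1/2}$ in the normalized sum of the group. Then $|T_g|\le\sqrt k$. A unit of mass outside $T_g$ costs more than $h/2$, so the total mass outside these sets is less than $M|E|/16$. Hence, for at least half of the tuples $e$, the vector $\vvec_e$ has mass at most $M/8$ outside the set $T_g$ of its group.

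For such a tuple, more than half of $\spn(e)$ lies in $A_{T_g}$. So every element of $\spn(e)$ is a sum of two elements of $A_{T_g}$. Thus $\spn(e)$ lies in the set $A$ of valid vectors of $A_{T_g}+A_{T_g}$, and $|A|\le k=2^h$.

This set satisfies the hypothesis of Lemma \ref{lem:count}. The bound is trivial for $\dim F<\rho_0$. It follows from Lemma \ref{lem:evasive} for $\rho_0\le\dim F\le\log^3N$, and from $h=O(\log^2N)$ for larger $F$. So each group contains at most $2^{(133h+\kappa\rho_0)/\varepsilon}\le2^{\kappa r/2}$ such tuples. This gives $|E|/2\le L\,2^{\kappa r/2}$, contrary to (\ref{eq:size}). \qed

\begin{thebibliography}{99}\small
\bibitem{BRS11} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.
\bibitem{CCK17} P. Chalermsook, M. Cygan, G. Kortsarz, B. Laekhanukit, P. Manurangsi, D. Nanongkai, and L. Trevisan. From Gap-ETH to FPT-inapproximability: clique, dominating set, and more. In \emph{FOCS}, 2017.
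\bibitem{CM08} K. Chaudhuri and A. McGregor. Finding metric structure in information theoretic clustering. In \emph{COLT}, 2008.
\bibitem{CL18} F. Cicalese and E. Laber. Approximation algorithms for clustering via weighted impurity measures. arXiv:1807.05241, 2018.
\bibitem{CL21} F. Cicalese and E. Laber. Information theoretical clustering is hard to approximate. arXiv:1812.07075, 2018.
\bibitem{CLM19} F. Cicalese, E. Laber, and L. Murtinho. New results on information theoretic clustering. In \emph{ICML}, PMLR 97:1242--1251, 2019.
\bibitem{Cla26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
\bibitem{Din16} I. Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.
\bibitem{DFKNS92} C. Dwork, U. Feige, J. Kilian, M. Naor, and S. Safra. Low communication 2-prover zero-knowledge proofs for NP. In \emph{CRYPTO}, 1992.
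\bibitem{GGMT25} W. T. Gowers, B. Green, F. Manners, and T. Tao. On a conjecture of Marton. \emph{Annals of Mathematics}, 2025. arXiv:2311.05762.
\bibitem{ISW03} Y. Ishai, A. Sahai, and D. Wagner. Private circuits: securing hardware against probing attacks. In \emph{CRYPTO}, 2003.
\bibitem{KMS17} S. Khot, D. Minzer, and M. Safra. On independent sets, 2-to-2 games, and Grassmann graphs. In \emph{STOC}, 2017.
\bibitem{KY14} B. M. Kurkoski and H. Yagi. Quantization of binary-input discrete memoryless channels. \emph{IEEE Transactions on Information Theory}, 2014.
\bibitem{Man17} P. Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. In \emph{STOC}, 2017.
\bibitem{NLN22} T. Nguyen, H. Le, and T. Nguyen. Bounded guaranteed algorithms for concave impurity minimization via maximum likelihood. arXiv:2211.04430, 2022.
\bibitem{OAI26} OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
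\bibitem{RT12} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.
\bibitem{Tao10} T. Tao. Sumset and inverse sumset theory for Shannon entropy. \emph{Combinatorics, Probability and Computing}, 2010.
\end{thebibliography}

\appendix
\section{The proof of Lemma \ref{lem:mask}}
We work over $\F$. Replace each variable $x$ of $\varphi$ by \emph{shares} $s_{x,1},\dots,s_{x,201}$, whose sum represents $x$. A clause $C$ on $x_1,x_2,x_3$ is satisfied exactly when $\prod_{l=1}^3(x_l+\beta_l)=0$, for suitable constants $\beta_l$.

Introduce a \emph{tile} $(C,\alpha)$ for each $\alpha\in[201]^3$, and an \emph{edge variable} $f_{C,\{\alpha,\alpha'\}}$ for each pair of distinct tiles of $C$. The equation of the tile $(C,\alpha)$ is
\[
\prod_{l=1}^3(s_{x_l,\alpha_l}+\beta_l)=\sum_{\alpha'\ne\alpha}f_{C,\{\alpha,\alpha'\}} .
\]
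Express each equation by a constant-size circuit of fan-in two, and write the circuit as clauses with at most three variables, using new variables for the gates. This defines $\Psi$. Assign each variable of $\Psi$ an \emph{owner}, a tile in whose circuit it occurs. Let $R_x$ consist of the variables whose owner belongs to a clause containing $x$. The size and occurrence bounds follow from the bound $\Delta$.

Add up the equations of all the tiles of $C$. The right-hand sides cancel. Since 201 is odd, the left-hand sides sum to $\prod_l(\beta_l+\sum_as_{x_l,a})$. So each clause of $\varphi$ that is falsified by the represented assignment has a violated tile. This proves (i).

For (ii) we use a standard fact. In a connected graph, one can choose edge values in $\F$ with prescribed sums at the vertices if and only if the prescribed sums add up to zero.

Given a satisfying assignment of $\varphi$, define $\mathcal D$ as follows. Choose the shares uniformly subject to their sums. Then choose the edge variables uniformly subject to the tile equations, which is possible by the fact. Finally evaluate the gates.

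Let $X$ be safe and let $\mathcal T$ be the set of owners of its variables. For each $x$, at most 200 tiles of $\mathcal T$ belong to clauses containing $x$. So $\mathcal T$ involves at most 200 shares of each variable, and the shares it involves are independent and uniform.

Moreover, for each clause the tiles outside $\mathcal T$ form a non-empty complete graph. Fix all the shares. By the fact, any values of the edge variables of $\mathcal T$ that satisfy the equations of $\mathcal T$ extend to a solution of all the equations. A projection of the uniform distribution on an affine space is uniform on its image. So the edge variables of $\mathcal T$ are uniform among the solutions of the equations of $\mathcal T$.

This description of the variables of $\mathcal T$ does not mention the satisfying assignment. It also makes sense for unsatisfiable $\varphi$, because every clause has a tile outside $\mathcal T$, so the equations of $\mathcal T$ are always solvable. It involves $O(|X|)$ bits and determines the values on $X$. We take it as the definition of $\mathcal D_X$ and compute it by enumeration. \qed

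\section{The proof of Lemma \ref{lem:count}}
For random variables in $\F^B$, the Ruzsa distance is $d[X;Y]=H(X'+Y')-H(X)/2-H(Y)/2$, where $X'$ and $Y'$ are independent copies of $X$ and $Y$. We use two published results.
\begin{itemize}
\item \emph{Entropic polynomial Freiman--Ruzsa theorem} \cite[Theorem 1.8]{GGMT25}. For all $X$ and $Y$ there is a linear subspace $F$ such that $d[X;U_F]+d[Y;U_F]\le11\,d[X;Y]$, where $U_F$ is uniform on $F$.
\item \emph{Entropic Balog--Szemer\'edi--Gowers lemma} (\cite{Tao10}, in the form of \cite[Lemma A.2]{GGMT25}). For jointly distributed $X,Y$ and $Z=X+Y$,
\[
\E_{z\sim Z}\,d\big[(X\mid Z=z);(Y\mid Z=z)\big]\le3\big(H(X)+H(Y)-H(X,Y)\big)+2H(Z)-H(X)-H(Y).
\]
\end{itemize}

We first show that, if $X$ is supported on $A$, then for every $Y$
\begin{equation}\label{eq:pfr}
\varepsilon H(X)\le44\,d[X;Y]+\rho_0 .
\end{equation}
Take $F$ from the first result. Let $\rho=\dim F$ and $d_0=d[X;U_F]$. Ruzsa distances are non-negative, so $d_0\le11\,d[X;Y]$. We have
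\[
d_0=H(X\bmod F)+\frac{\rho-H(X)}2 .
\]
The entropy $H(X\bmod F)$ is at least $0$ and at least $H(X)-\rho$. This gives $|H(X)-\rho|\le2d_0$. By the hypothesis on $A$, it is also at least $H(X)-(1-\varepsilon)\rho-\rho_0$. This gives
\[
\varepsilon\rho\le d_0+\frac{\rho-H(X)}2+\rho_0\le2d_0+\rho_0 .
\]
Hence $\varepsilon H(X)\le\varepsilon\rho+2d_0\le4d_0+\rho_0$, which proves (\ref{eq:pfr}).

Now let $(w_1,\dots,w_\kappa)$ be uniform among the tuples whose span lies in $A$, assuming there is one. Put $h_i=H(w_i\mid w_1,\dots,w_{i-1})$, so that $h_1\le h$. The distribution of the tuple is invariant under $GL_\kappa(\F)$.

Fix $i<\kappa$ and condition on $w_1,\dots,w_{i-1}$. The variables $X=w_i$, $Y=w_{i+1}$ and $Z=X+Y$ then have the same law. On average over the conditioning, $H(X)+H(Y)-H(X,Y)$ equals $h_i-h_{i+1}$ and $H(X\mid Z)$ equals $h_{i+1}$. Apply (\ref{eq:pfr}) to $(X\mid Z=z)$ and $(Y\mid Z=z)$, take the average, and use the second result. We obtain
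\[
\varepsilon h_{i+1}\le132\,(h_i-h_{i+1})+\rho_0 .
\]
Summing over $i<\kappa$ and adding $\varepsilon h_1\le h$ gives $\varepsilon\sum_{i=1}^\kappa h_i\le133h+\kappa\rho_0$. The sum $\sum_ih_i$ is the logarithm of the number of tuples, so the lemma follows. \qed

\end{document}
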